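# Convergence and divergence of the staggered Lagrangian finite element scheme for the compressible Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the staggered Lagrangian scheme of von Neumann, Richtmyer, and Wilkins for smooth periodic gas flows on smoothly mapped grids. In two dimensions, we prove that the mesh does not tangle and that the fully discrete scheme converges with second order in the maximum norm, even without hourglass control. In three dimensions, the same holds with hourglass stiffness or subzonal pressures of any fixed positive strength. Without these two devices, the three-dimensional scheme diverges for certain $C^\infty$ data, for every Courant number and regardless of bulk or hourglass viscosity. The convergence proof combines estimates for a degenerate linear wave problem with variable coefficients and inverse estimates in a mesh-dependent ball. Divergence follows from an exact solution of the nonlinear scheme.

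**Key words.** Lagrangian hydrodynamics, finite element method, a priori analysis, hourglass modes, Euler equations

**AMS subject classifications.** 35Q31, 65M12, 65M15, 65M60

## 1. Introduction

This paper determines when the classical staggered Lagrangian scheme converges to smooth solutions of the compressible Euler equations. In material coordinates $a$, these equations form a quasilinear wave system for the flow map $X(a,t)$:
$$
mX_{tt}+\operatorname{div}\big(p(v,s)\operatorname{cof}\nabla X\big)=0,\qquad v=\frac{\det\nabla X}{m},\qquad s_t=0. \tag{1.1}
$$
Here $m(a)$ is the reference density, $v$ the specific volume, $s$ the entropy, and $p$ the pressure. The scheme uses multilinear positions and velocities, cellwise constant pressures, lumped masses, and leapfrog time stepping. It goes back to von Neumann and Richtmyer [18] and Wilkins [19] and underlies a large family of hydrocodes; see [2, 3].

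A gas does not resist shear, so the energy of (1.1) controls only the divergence of a displacement. The discrete energy controls only cell averages of the divergence, which gives rise to hourglass modes. These are treated in practice by an hourglass viscosity or stiffness [6], or by subzonal pressures [4].

In one dimension, convergence for smooth flows follows from Strang's argument [17]; see also [10]. In several dimensions, the literature addresses conservation, internal consistency, and linear stability about uniform states [1, 3, 12], as well as weak consistency of a related cell-centered scheme [5]. Error estimates for nonlinear elastic waves [14, 16] rely on an ellipticity that (1.1) lacks. Convergence is known for Lagrangian particle methods [7, 8, 9], which have no mesh that could tangle. We are not aware of an earlier convergence or divergence theorem for the multidimensional staggered scheme.

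We contribute two results. Let $\theta\ge0$ and $\kappa\geq0$ be the strengths of the subzonal pressures and of the hourglass stiffness. If
$$
d=2\qquad\text{or}\qquad\theta+\kappa>0, \tag{1.2}
$$
then, under a CFL condition, the mesh stays untangled on any compact time interval on which the flow is smooth, and
$$
\|X_h^n-I_hX(t_n)\|_{W^{1,\infty}}+\|u_h^{n-1/2}-X_t(t_{n-1/2})\|_{L^\infty}+\max_K|p_K^n-p(a_K,t_n)|\le Ch^2
$$
(Theorem 6.1). If (1.2) fails, there is a smooth flow of an ideal gas for which the scheme, started from exact data on cubic meshes, breaks down or commits an $L^1$ error of at least $\exp(h^{-1/4})$ at times tending to zero (Theorem 7.2). Condition (1.2) is therefore necessary and sufficient. The instability is driven by the pressure gradient, so an analysis about uniform states cannot detect it.

Our strategy comes from the analysis of Westervelt's equation by Nikolić and Wohlmuth [15]. One studies a linear problem with variable coefficients, shows that a ball of mesh-dependent radius is invariant, and uses inverse estimates to exclude degeneracy in that ball. Here degeneracy means that $\det\nabla X_h$ vanishes. We center the ball at a truncated error expansion, an idea due to Strang [17]. We also pull displacements back to the material frame, as Lindblad [11] does for the continuous linearized equations. The new ingredients are the bound on the discrete Hessian in Proposition 5.1 and the exact solution in Proposition 7.1. We do not treat shocks, boundaries, unstructured meshes, or a nonsmooth switch in the artificial viscosity.

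Section 2 collects the finite element tools, and Section 3 concerns the continuous problem. Section 4 defines the scheme and constructs the center of the ball. The linear analysis is carried out in Section 5 and the nonlinear one in Section 6. Section 7 contains the counterexample.

## 2. Theoretical preliminaries

### 2.1. Notation

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$ with $d\in\{2,3\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb T)$, and $\|\cdot\|_\infty$ for the maximum norm. Smooth means $C^\infty$.

The mesh size is $h=1/N$, and the time step is $\tau=\lambda h$ with $\lambda>0$ fixed. We set $t_n=n\tau$ and
$$
\bar\partial z^n=\frac{z^n-z^{n-1}}\tau,\qquad \partial^2z^n=\frac{z^{n+1}-2z^n+z^{n-1}}{\tau^2}.
$$
Constants $c,C>0$ may depend on the exact solution and on the parameters of the scheme, but not on $h$ or $n$.

### 2.2. Finite element spaces

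We divide $\mathbb T$ into cubes $K$ of side $h$ with centers $a_K$, called cells. Each cell consists of $2^d$ subcells $K'$ of side $h/2$. Let $S_h$ be the space of continuous, cellwise multilinear vector fields, $I_h$ the nodal interpolant, and
$$
(\phi,\psi)_h=h^d\sum_{\text{nodes}}\phi\cdot\psi .
$$
The induced norm is uniformly equivalent to $\|\cdot\|$ on $S_h$. We denote averaging over cells by $\Pi$ and over subcells by $\Pi'$. The hourglass part of a field is
$$
\mathcal H\phi=\nabla\phi-\Pi\nabla\phi .
$$

**Inverse estimates.** With $|\phi|_K=\sup_K|\phi|$, every $\phi\in S_h$ satisfies
$$
|\nabla\phi|_K\le Ch^{-1}|\phi|_K,\qquad h^d\sum_K|\phi|_K^2\le C\|\phi\|^2,\qquad \|\phi\|_\infty\le Ch^{-d/2}\|\phi\|. \tag{2.1}
$$
The same bounds hold for cellwise polynomials of any fixed degree.

**Multiplication by smooth matrices.** Let $F$ be a smooth matrix field and $\eta\in S_h$. On $K$ we have $I_h(F\eta)=F(a_K)\eta+I_h((F-F(a_K))\eta)$. Hence
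$$
|I_h(F\eta)-F\eta|_K\le Ch|\eta|_K,\qquad |\nabla I_h(F\eta)-F\nabla\eta|_K\le C|\eta|_K. \tag{2.2}
$$

**A face formula.** Let $P$ be constant on each subcell, $Z\in\mathrm{id}+S_h$, and $\phi\in S_h$. The Piola identity $\operatorname{div}\operatorname{cof}\nabla Z=0$ on each subcell gives
$$
(P,\operatorname{cof}\nabla Z:\nabla\phi)=-\sum_{i=1}^d\sum_{f\perp e_i}[P]_f\int_f\det(\partial_1Z,\dots,\phi,\dots,\partial_dZ). \tag{2.3}
$$
Here $f$ runs over the subcell faces, $[P]_f$ is the jump in direction $e_i$, and $\phi$ occupies the $i$th column. The determinant contains only tangential derivatives, so it is single-valued on $f$.

## 3. The continuous problem

**Assumption 3.1.** The specific internal energy $e(v,s)$ is smooth on $(0,\infty)\times\mathbb R$, with $p=-e_v$, $e_{vv}>0$, and $e_s>0$. The functions $m>0$ and $s$ are smooth on $\mathbb T$. The map $X$ is a smooth solution of (1.1) on an open time interval containing $[0,T]$, with $X-\mathrm{id}$ periodic and $\det\nabla X>0$.

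For smooth data without vacuum, such a solution exists for some $T>0$ [13, Chapter 2]. No smallness is assumed. The diffeomorphism $X(\cdot,0)$ generates the initial mesh. We write
$$
F=\nabla X,\qquad J=\det F,\qquad u=X_t,\qquad \mathcal N(X,s)=\operatorname{div}(p\operatorname{cof}\nabla X),
$$
and let $\mathcal L$ be the derivative of $\mathcal N$ with respect to $X$ at the exact solution.

**Lemma 3.2.** *For smooth $f$ and smooth initial data, the equation $m\xi_{tt}+\mathcal L\xi=f$ has a smooth solution on the time interval of Assumption 3.1.*

*Proof.* Let $\nabla_x=F^{-T}\nabla$, so that $\mathcal N=J\nabla_xp$. Set
$$
\Lambda=ve_{vv},\qquad r=\operatorname{div}_x\xi,\qquad \varpi=-\Lambda r-\xi\cdot\nabla_xp,\qquad w=\xi_t-(\xi\cdot\nabla_x)u .
$$
Differentiation gives
$$
\mathcal L\xi=J\big(\nabla_x\varpi+r\nabla_xp+(\nabla_x^2p)\xi\big),\qquad r_t=\operatorname{div}_xw+\xi\cdot\nabla_x\operatorname{div}_xu .
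$$
Regard $(\xi,w,\varpi)$ as independent unknowns, with $r$ determined by the formula for $\varpi$. The equations then express
$$
\xi_t,\qquad v^{-1}w_t+\nabla_x\varpi-f/J,\qquad \Lambda^{-1}\varpi_t+\operatorname{div}_xw
$$
as terms of order zero in these unknowns. This linear symmetric hyperbolic system has smooth coefficients, and hence a smooth solution on the whole interval [13, Chapter 2]. Its solution satisfies $(r-\operatorname{div}_x\xi)_t=0$. With $r=\operatorname{div}_x\xi$ initially, $\xi$ solves the original equation. ∎

## 4. The staggered scheme and its consistency

### 4.1. The scheme

Let $m_K=m(a_K)$, and let $\bar m$ be the corresponding cellwise constant function. The nodal density $m_h$ is the mean of $m_K$ over the cells adjacent to a node. For $Z\in\mathrm{id}+S_h$, the specific volumes of a cell and of its subcells are
$$
v_K=m_K^{-1}\,\Pi\det\nabla Z|_K,\qquad v_{K'}=m_K^{-1}\,\Pi'\det\nabla Z|_{K'}.
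$$

Fix $\theta\in[0,1]$, $\kappa\ge0$, $\nu\ge0$, and a smooth function $Q(a,v,y)$ with $Q(a,v,0)=0$. Given cell entropies $s_K$, define
$$
p_K=p(v_K,s_K),\qquad \tilde p|_{K'}=(1-\theta)p_K+\theta p(v_{K'},s_K).
$$
The artificial bulk viscosity is $q_K^n=h^2Q(a_K,v_K^n,\bar\partial v_K^n)$ for $n\geq 1$, and $q^0=0$. This covers $Q=0$ and the quadratic viscosity of [18] with a smooth switch.

We start from $X_h^0=I_hX(0)$, $u_h^{-1/2}=I_hu(0)$, and $s_K^0=s(a_K)$. With $\tau_0=\tau/2$ and $\tau_n=\tau$ for $n\ge1$, one step reads
$$
\begin{aligned}
\tau_n^{-1}\big(m_h(u_h^{n+1/2}-u_h^{n-1/2}),\phi\big)_h={}&(\tilde p^n+q^n,\operatorname{cof}\nabla X_h^n:\nabla\phi)\\
&-\kappa(\mathcal HX_h^n,\mathcal H\phi)-\nu h(\bar m\mathcal Hu_h^{n-1/2},\mathcal H\phi)
\end{aligned}\tag{4.1}
$$
for all $\phi\in S_h$, followed by $X_h^{n+1}=X_h^n+\tau u_h^{n+1/2}$ and the energy update
$$
e(v_K^{n+1},s_K^{n+1})-e(v_K^n,s_K^n)=-\Big(\frac{p_K^n+p_K^{n+1}}2+q_K^{n+1}\Big)(v_K^{n+1}-v_K^n). \tag{4.2}
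$$
We take the root $s_K^{n+1}$ closest to $s_K^n$. The scheme *breaks down* if a specific volume that it uses is not positive or if (4.2) has no root.

For $\theta=\kappa=\nu=0$ this is the classical scheme with exact cell volumes. The last two terms of (4.1) are the hourglass stiffness and viscosity, formed with the fixed hourglass modes of the reference cell. The terms containing $\tilde p$ and $\kappa$ together equal $-\Phi_h'(X_h^n,s^n)\phi$, where primes denote derivatives in the first argument and
$$
\Phi_h(Z,s)=h^d\sum_Km_K\Big[(1-\theta)e(v_K,s_K)+\frac\theta{2^d}\sum_{K'\subset K}e(v_{K'},s_K)\Big]+\frac\kappa2\|\mathcal HZ\|^2 .
$$

We need (4.2) in solved form. Suppose that $v_K^n$, $s_K^n$, and $\bar\partial v_K^{n+1}$ range over compact sets. By the error formula for the trapezoidal rule, the residual of (4.2) at $s_K^{n+1}=s_K^n$ is $\tau h^2$ times a smooth function. Its derivative in $s_K^{n+1}$ is $e_s+O(h)$. For small $h$, the implicit function theorem therefore gives
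$$
\bar\partial s_K^{n+1}=h^2\Psi(a_K,v_K^n,s_K^n,\bar\partial v_K^{n+1},h) \tag{4.3}
$$
with $\Psi$ smooth up to $h=0$.

### 4.2. A comparison solution

**Proposition 4.1.** *There are smooth $X_k,s_k$, $2\le k\le5$, vanishing at $t=0$, with the following property. Set*
$$
Y=X+\sum_{k=2}^5h^kX_k,\quad S=s+\sum_{k=2}^5h^ks_k,\quad Y^n=I_hY(t_n),\quad S_K^n=S(a_K,t_n).
$$
*Then $Y^n$, $S^n$, and the velocities $\bar\partial Y^{n}$ in place of $u_h^{n-1/2}$ satisfy (4.1) for $n\ge1$ up to a defect $(D^n,\phi)_h$ with $\|D^n\|_\infty\le Ch^6$. They satisfy (4.3) up to $O(h^6)$, and $\|\bar\partial Y^1-u_h^{1/2}\|_\infty\le Ch^6$.*

*Proof.* **Step 1: The nodal forces.** Insert the interpolants of smooth fields $Y,S$ into the right-hand side of (4.1), with the grid translated so that a given point $a$ is a node. After division by $h^d$, the force at $a$ is
$$
\frac1h\int_{(-1,1)^d}\Sigma(z)\nabla\varphi(z)\,dz. \tag{4.4}
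$$
Here $\varphi$ is the unit hat function and $\Sigma(z)$ is the discrete stress at $a+hz$. The discrete gradients are gradients of the multilinear interpolant of $z\mapsto(Y(a+hz)-Y(a))/h$. Thus $\Sigma$ is smooth in $(a,t,h)$ for $h$ near zero, of either sign. At $h=0$ it is independent of $z$, so the integral vanishes. Hence (4.4) is smooth in $(a,t,h)$, and also in any parameter on which the fields depend smoothly.

Take fields independent of $h$. The substitution $(h,z)\mapsto(-h,-z)$ shows that the force generated by $\Phi_h$ is even in $h$. Testing with the interpolant of a smooth function and letting $h\to0$ identifies its value at $h=0$ as $-\mathcal N(Y,S)$. This force is therefore $-\mathcal N(Y,S)+O(h^2)$.

By the same argument, the viscous hourglass force of a smooth velocity is $h$ times an even function vanishing at $h=0$, and so it is $O(h^3)$. The force generated by $q$ is $h^2$ times a smooth function. Finally, $m_h=m+O(h^2)$.

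**Step 2: Correction.** Consider the defects in (4.1), in (4.3), and in the starting velocity. By Step 1 they are smooth up to $h=0$, and for $(Y,S)=(X,s)$ they are $O(h^2)$.

Suppose that they are $O(h^k)$. Add $\epsilon(X_k,s_k)$ to $(Y,S)$, use smoothness in $(h,\epsilon)$, and set $\epsilon=h^k$. Up to $O(h^{k+1})$, the three defects change by $h^k$ times
$$
m\partial_t^2X_k+\mathcal LX_k+\operatorname{div}(p_ss_k\operatorname{cof}F),\qquad \partial_ts_k,\qquad \partial_tX_k(0).
$$
We cancel their leading coefficients by first integrating for $s_k$ and then finding $X_k$ from Lemma 3.2, with $s_k(0)=0$ and $X_k(0)=0$. Doing so for $k=2,\dots,5$ proves the claim. ∎

## 5. A priori estimates for the linearized scheme with variable coefficients

### 5.1. Bounds for the discrete Hessian

We write displacements as $I_h(F\eta)$, which makes the energy norm independent of time. Define
$$
\|\eta\|_*^2=\|\eta\|^2+\|\Pi\operatorname{div}\eta\|^2+\theta\|\operatorname{div}\eta\|^2+\kappa\|\mathcal H\eta\|^2
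$$
and the symmetric form
$$
b(t;\eta,\psi)=\Phi_h''\big(I_hY(t),S(t)\big)\big[I_h(F(t)\eta),I_h(F(t)\psi)\big].
$$
With $\alpha=J^2e_{vv}/m>0$, its principal part is
$$
\begin{aligned}
b_0(t;\eta,\psi)={}&(1-\theta)(\alpha\,\Pi\operatorname{div}\eta,\Pi\operatorname{div}\psi)\\
&+\theta(\alpha\,\Pi'\operatorname{div}\eta,\Pi'\operatorname{div}\psi)+\kappa(F\mathcal H\eta,F\mathcal H\psi).
\end{aligned}
$$
On each cell, $\operatorname{div}\eta$ is multilinear and is therefore determined by its subcell averages. It follows that $b_0(t;\eta,\eta)+\|\eta\|^2$ is uniformly equivalent to $\|\eta\|_*^2$.

**Proposition 5.1.** *Assume (1.2). For small $h$, the form $b_1=b-b_0$ satisfies*
$$
|b_1(t;\eta,\psi)|+|\partial_tb_1(t;\eta,\psi)|\le C\big(\|\eta\|_*\|\psi\|+\|\eta\|\|\psi\|_*\big). \tag{5.1}
$$

*Proof.* We write $\simeq$ for equality up to a form satisfying (5.1). All remainders below come from Taylor expansions in $a$ and $h$ of functions that are smooth in time. Their time derivatives therefore obey the same bounds. Let $Y_h=I_hY$, $\xi=I_h(F\eta)$, and $\phi=I_h(F\psi)$.

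**Step 1: The principal part.** We have $\nabla Y_h=F+O(h)$. On each cell, (2.1) and (2.2) give
$$
\operatorname{cof}\nabla Y_h:\nabla\xi=J\operatorname{div}\eta+O(|\eta|_K),\qquad \mathcal H\xi=F\mathcal H\eta+O(|\eta|_K).
$$
Hence the terms of $b$ containing $e_{vv}$ or $\kappa$ are together $\simeq b_0$.

The remaining term $\Gamma$ arises from differentiating the cofactor matrix at fixed pressure. By (2.3),
$$
\Gamma=\sum_i\sum_{f\perp e_i}[\tilde p]_f\sum_{j\ne i}\int_f\det(\dots,\phi,\dots,\partial_j\xi,\dots).
$$
The $i$th column is $\phi$ and the $j$th is $\partial_j\xi$. If $d=3$, the remaining column is the corresponding derivative of $Y_h$.

**Step 2: Reduction to grid planes.** On $K$, the gradient $\nabla Y_h$ equals $F(a_K)$, plus a term linear in $a-a_K$, plus $O(h^2)$. The coefficients of the linear term are second derivatives of $X$ at $a_K$. Consequently,
$$
\tilde p|_{K'}=p(a_K,t)+(a_{K'}-a_K)\cdot\gamma(a_K,t)+O(h^2),
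$$
where $\gamma$ is smooth and vanishes if $\theta=0$. Up to $O(h^2)$, the jump in direction $e_i$ is thus $h(\partial_ip-\gamma_i/2)$ across cell faces and $h\gamma_i/2$ across cell midplanes.

By (2.2), the determinant in $\Gamma$ equals
$$
J(\psi_i\partial_j\eta_j-\psi_j\partial_j\eta_i)+O(|\eta|_K|\psi|_K).
$$
All these errors contribute $O(h^d|\eta|_K|\psi|_K)$ per cell, which is admissible by (2.1). We integrate the term $\psi_j\partial_j\eta_i$ by parts along each periodic plane. Then $\Gamma$ is $\simeq$ a finite sum of forms
$$
\Gamma_i=h\sum_{\mathcal P}\int_{\mathcal P}g\sum_{j\ne i}(\psi_i\partial_j\eta_j+\eta_i\partial_j\psi_j),
$$
with $g$ smooth. In each form, $\mathcal P$ runs either over the planes $a_i\in h\mathbb Z$ or over the planes $a_i\in h(\mathbb Z+\frac12)$. The second family is absent if $\theta=0$. It remains to show that $\Gamma_i\simeq0$.

**Step 3: The case $\theta+\kappa>0$.** Here $\|\operatorname{div}\eta\|\le C\|\eta\|_*$. With braces denoting the mean of the two traces,
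$$
\Gamma_i=h\sum_{\mathcal P}\int_{\mathcal P}g\big(\psi_i\{\operatorname{div}\eta\}+\eta_i\{\operatorname{div}\psi\}\big)-h\sum_{\mathcal P}\int_{\mathcal P}g\,\{\partial_i(\eta_i\psi_i)\}.
$$
The first sum satisfies (5.1) by (2.1). The second is the composite trapezoidal or midpoint rule in the variable $a_i$. On each cell, $\partial_i(\eta_i\psi_i)$ is affine in $a_i$, and $g$ varies by $O(h)$. The second sum is therefore
$$
\simeq\int_{\mathbb T}g\,\partial_i(\eta_i\psi_i)=-\int_{\mathbb T}(\partial_ig)\,\eta_i\psi_i\simeq0 .
$$

**Step 4: The case $d=2$, $\theta=\kappa=0$.** By symmetry, we consider only $i=1$. Let $\delta_j$ and $\mu_j$ be the centered difference quotient and the average formed with the shifts $\pm he_j/2$. Define
$$
D_1=\delta_1\mu_2,\qquad D_2=\mu_1\delta_2,\qquad A=\mu_1\mu_2,\qquad B=\tfrac{h^2}4\delta_1\delta_2 .
$$
These commuting operators map nodal values to cell values and back, and $\Pi\operatorname{div}\eta=D_1\eta_1+D_2\eta_2$. Under summation by parts, $A$ and $B$ are symmetric, while $D_1$ and $D_2$ are skew-symmetric.

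Integration along the grid lines gives
$$
\Gamma_1\simeq(g\psi_1,\delta_2\mu_2\eta_2)_h+(g\eta_1,\delta_2\mu_2\psi_2)_h .
$$
Since $\mu_1^2-\frac{h^2}4\delta_1^2$ is the identity, we have $\delta_2\mu_2=AD_2-BD_1$. Therefore
$$
\begin{aligned}
(\psi_1,\delta_2\mu_2\eta_2)_h&=(A\psi_1,D_2\eta_2)+(B\eta_2,D_1\psi_1)\\
&=(A\psi_1,\Pi\operatorname{div}\eta)+(B\eta_2,\Pi\operatorname{div}\psi)\\
&\quad-(A\psi_1,D_1\eta_1)-(B\eta_2,D_2\psi_2).
\end{aligned}
$$
The last two terms are antisymmetric in $(\eta,\psi)$. Symmetrization yields
$$
\begin{aligned}
&(\psi_1,\delta_2\mu_2\eta_2)_h+(\eta_1,\delta_2\mu_2\psi_2)_h\\
&\qquad=(A\psi_1+B\psi_2,\Pi\operatorname{div}\eta)+(A\eta_1+B\eta_2,\Pi\operatorname{div}\psi).
\end{aligned}\tag{5.2}
$$
Both sides are sums of products of nodal values at distance $O(h)$, with coefficients of size $O(h^{d-1})$. If we insert the smooth weight $g$ on both sides, they therefore differ by $O(\|\eta\|\|\psi\|)$. The weighted right-hand side satisfies (5.1), so $\Gamma_1\simeq0$. ∎

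### 5.2. A priori estimate for the linear scheme

For $n\ge1$ and all $\phi\in S_h$, consider
$$
(m_h\partial^2\xi^n,\phi)_h+\Phi_h''(Y^n,S^n)[\xi^n,\phi]+\nu h(\bar m\mathcal H\bar\partial\xi^n,\mathcal H\phi)=(f^n,\phi)_h. \tag{5.3}
$$
Let $F^n=F(t_n)$, define $\eta^n\in S_h$ by $\xi^n=I_h(F^n\eta^n)$, and set
$$
E_n=\|\bar\partial\eta^n\|^2+\sum_{j=n-1}^n\big(\|\eta^j\|_*^2+\nu h\|\mathcal H\eta^j\|^2\big).
$$
Note that $\|\xi^n\|^2+\|\bar\partial\xi^n\|^2\le CE_n$.

**Theorem 5.2.** *Assume (1.2). There is $\lambda_0>0$, depending only on $e$, the exact solution, $\theta$, $\kappa$, and $\nu$, such that for $\lambda\le\lambda_0$, small $h$, and $t_{n+1}\le T$,*
$$
E_{n+1}\le C\Big(E_1+\tau\sum_{j=1}^n\|f^j\|^2\Big).
$$

*Proof.* Introduce the symmetric forms
$$
\begin{aligned}
M^n(\eta,\psi)&=(m_hF^n\eta,F^n\psi)_h,\\
c^n(\eta,\psi)&=\nu h(\bar mF^n\mathcal H\eta,F^n\mathcal H\psi),\\
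\tilde b^n(\eta,\psi)&=b(t_n;\eta,\psi)+C_0(\eta,\psi)+\nu h(\mathcal H\eta,\mathcal H\psi).
\end{aligned}
$$
By Proposition 5.1, we can fix $C_0$ so that $\tilde b^n(\eta,\eta)$ is equivalent to $\|\eta\|_*^2+\nu h\|\mathcal H\eta\|^2$.

Take $\phi=I_h(F^n\psi)$ in (5.3). At the nodes, $\partial^2\xi^n-F^n\partial^2\eta^n$ is a combination of $\bar\partial\eta^{n+1}$, $\bar\partial\eta^n$, and $\eta^n$ with bounded coefficients. Moreover,
$$
\bar\partial\xi^n=I_h\big(F^n\bar\partial\eta^n+(\bar\partial F^n)\eta^{n-1}\big).
$$
Using (2.2) and $h\|\mathcal H\psi\|\le C\|\psi\|$, we obtain
$$
M^n(\partial^2\eta^n,\psi)+\tilde b^n(\eta^n,\psi)+c^n(\bar\partial\eta^n,\psi)=R^n(\psi), \tag{5.4}
$$
where
$$
|R^n(\psi)|\le C\big(\|f^n\|+E_n^{1/2}+E_{n+1}^{1/2}\big)\big(\|\psi\|+c^n(\psi,\psi)^{1/2}\big).
$$

Let $w^n=\bar\partial\eta^n$ and define
$$
\mathcal E_{n+1}=\big(M^n-\tfrac\tau2c^n\big)(w^{n+1},w^{n+1})+\tilde b^n(\eta^{n+1},\eta^n).
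$$
With $\bar\eta=(\eta^{n+1}+\eta^n)/2$, the last term equals $\tilde b^n(\bar\eta,\bar\eta)-\frac{\tau^2}4\tilde b^n(w^{n+1},w^{n+1})$. By (2.1) and (5.1),
$$
\tfrac\tau2c^n+\tfrac{\tau^2}4\tilde b^n\le\big(C_*(\lambda\nu+\lambda^2)+Ch\big)M^n
$$
as quadratic forms. The constant $C_*$ involves only $m$, $F$, and $b_0$, so it is independent of $\lambda$. Choose $\lambda_0$ with $C_*(\lambda_0\nu+\lambda_0^2)\le\frac12$. Since $\eta^{n+1}$ and $\eta^n$ equal $\bar\eta\pm\frac\tau2w^{n+1}$, the inverse estimates show that $\mathcal E_{n+1}$ is equivalent to $E_{n+1}$ for small $h$.

Now test (5.4) with $\psi=w^{n+1}+w^n$, multiply by $\tau$, and use
$$
2c^n(w^n,\psi)=c^n(\psi,\psi)-c^n(w^{n+1},w^{n+1})+c^n(w^n,w^n).
$$
By Proposition 5.1 and the smoothness of $F$ and $\alpha$, changing the time level of the forms in $\mathcal E_n$ costs at most $C\tau E_n$. Thus
$$
\mathcal E_{n+1}-\mathcal E_n+\tfrac\tau2c^n(\psi,\psi)\le C\tau E_n+\tau|R^n(\psi)| .
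$$
Young's inequality gives $\mathcal E_{n+1}-\mathcal E_n\le C\tau(\mathcal E_n+\mathcal E_{n+1}+\|f^n\|^2)$. The discrete Gronwall inequality completes the proof. ∎

## 6. Finite element approximation of the Euler equations

**Theorem 6.1 (A priori error estimate).** *Let Assumption 3.1 and condition (1.2) hold, and let $0<\lambda\le\lambda_0$. For sufficiently small $h$, the scheme does not break down for $t_n\le T$, and $\det\nabla X_h^n\ge c>0$ throughout every cell. Moreover, for $n\geq1$,*
$$
\begin{aligned}
&\|X_h^n-I_hX(t_n)\|_{W^{1,\infty}}+\|u_h^{n-1/2}-u(t_{n-1/2})\|_\infty\\
&\quad+\max_K\big(|v_K^n-v(a_K,t_n)|+|s_K^n-s(a_K)|+|p_K^n-p(a_K,t_n)|\big)\le Ch^2 .
\end{aligned}
$$

*Proof.* Let $\xi^j=X_h^j-Y^j$ and $\sigma^j=s^j-S^j$, and define $\eta^j$ and $E_j$ as in Section 5.2. Proposition 4.1 gives $\xi^0=0$, $\sigma^0=0$, and $E_1\le Ch^{12}$. Consider the ball
$$
\mathcal B_h=\{(\xi,\sigma):\ \|\xi\|_\infty\le h^3,\ \|\sigma\|_\infty\le h^3\}.
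$$
Since the scheme advances one level at a time, induction replaces the contraction step of [15]. Suppose that the levels $0,\dots,n$ exist, that their errors lie in $\mathcal B_h$, and that $t_{n+1}\le T$.

**The scheme is non-degenerate in $\mathcal B_h$.** For $j\le n$, (2.1) gives $\|\nabla\xi^j\|_\infty\le Ch^2$. Hence
$$
\det\nabla X_h^j=J(t_j)+O(h)\ge c .
$$
Let $\Delta v^j$ be the difference of the cell specific volumes of $X_h^j$ and $Y^j$. It is $O(h^2)$ in the maximum norm. All arguments of $p$, $Q$, and $\Psi$, including $\bar\partial v^j_K$, therefore stay in fixed compact sets. Step 1 in the proof of Proposition 5.1 also gives
$$
\|\Delta v^j\|\le C\|\eta^j\|_*+C\|\nabla\xi^j\|_\infty\|\nabla\xi^j\|\le C\|\eta^j\|_*. \tag{6.1}
$$

**Bounds for the entropy and the bulk viscosity.** Let $\Delta q^j$ be the corresponding difference of the bulk viscosities. Both $Q$ and $\Psi$ carry the factor $h^2$, and a difference quotient in time costs a factor $Ch^{-1}$. Thus (6.1) and (4.3) yield, for $1\le j\le n$,
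$$
\|\Delta q^j\|\le ChE_j^{1/2},\qquad \|\sigma^j\|\le(1+C\tau)\|\sigma^{j-1}\|+C\tau\big(hE_j^{1/2}+h^6\big).
$$
It follows that
$$
h^{-2}\|\sigma^j\|^2\le C\Big(h^{10}+\tau\sum_{i=1}^jE_i\Big). \tag{6.2}
$$

**The error solves the linear scheme.** Subtract the equation for $Y^j$ from (4.1). The result is (5.3) for $1\le j\le n$, with
$$
\|f^j\|\le C\big(h^6+h^{-3}\|\xi^j\|_\infty\|\xi^j\|+h^{-1}\|\sigma^j\|+h^{-1}\|\Delta q^j\|+\|\xi^j\|\big).
$$
In order, these terms bound the defect, the Taylor remainder of $\Phi_h'$, the change of entropy, the change of $q$, and the change of the cofactor matrix multiplying $q=O(h^2)$. In $\mathcal B_h$ we obtain
$$
\|f^j\|^2\le C\Big(h^{10}+E_j+\tau\sum_{i=1}^jE_i\Big).
$$
Theorem 5.2 and Gronwall's inequality now give
$$
E_j\le Ch^{10},\qquad 1\le j\le n+1, \tag{6.3}
$$
with $C$ independent of $n$.

**The ball is invariant.** By (6.3) and (2.1),
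$$
\|\xi^{n+1}\|_\infty\le Ch^{5-d/2}\le h^3
$$
for small $h$. The new specific volumes are therefore positive, and $\bar\partial v_K^{n+1}$ is bounded. Hence $s^{n+1}$ exists and is given by (4.3), and (6.1) and (6.2) extend to $j=n+1$. This gives $\|\sigma^{n+1}\|_\infty\le Ch^{6-d/2}\le h^3$ and closes the induction.

**The error bound.** We have shown that
$$
\|\xi^n\|_{W^{1,\infty}}+\|\bar\partial\xi^n\|_\infty+\|\sigma^n\|_\infty\le Ch^2 .
$$
The differences $Y-X$ and $S-s$ are $O(h^2)$ together with their derivatives. Also, $\bar\partial Y^n=u(t_{n-1/2})+O(h^2)$. Finally, the cell specific volumes of $Y^n$ equal $v(a_K,t_n)+O(h^2)$, because terms linear in $a-a_K$ have mean zero on $K$. The estimate follows. ∎

## 7. Divergence in three dimensions

Let $d=3$ and $\theta=\kappa=0$. The parameters $\nu\geq0$ and $\lambda>0$ and the function $Q$ are arbitrary. We take an ideal gas and the cubic initial mesh $X(\cdot,0)=\mathrm{id}$.

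Choose smooth positive initial density $m$ and pressure $p$ such that, on some open cube $\mathcal O$, both depend only on $a_3$ and
$$
m\ \text{is affine},\qquad \partial_3p=-gm\quad\text{with a constant }g>0. \tag{7.1}
$$
These data determine $s$. If the gas starts from rest, it accelerates in $\mathcal O$ as a rigid body until sound waves arrive from outside.

### 7.1. An exact solution of the scheme

For $\beta\in(0,\pi)$, let $W_\beta$ be the multilinear field with nodal values
$$
W_\beta(ih,jh,kh)=(-1)^i\,(0,\ \sin j\beta,\ \cos j\beta),
$$
and set
$$
\mathsf a=\frac{g\sin\beta}{3h},\qquad \mathsf b=\frac{8\nu\sin^2(\beta/2)}{3h}.
$$

**Proposition 7.1.** *Let $\zeta^0=0$, $w^{-1/2}=\epsilon>0$, and*
$$
w^{n+1/2}=w^{n-1/2}+\tau_n(\mathsf a\zeta^n-\mathsf bw^{n-1/2}),\qquad \zeta^{n+1}=\zeta^n+\tau w^{n+1/2}. \tag{7.2}
$$
*Then*
$$
X_h^n=\mathrm{id}+\tfrac12gt_n^2e_3+\zeta^nW_\beta,\qquad s_K^n=s(a_K),\qquad u_h^{-1/2}=\epsilon W_\beta
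$$
*satisfy (4.2) on every cell in $\mathcal O$, and (4.1) at every node whose adjacent cells lie in $\mathcal O$. If $\tau\mathsf b\le1$ and $\mu>0$ solves $\mu^2+\mathsf b\mu=\mathsf a$, then for $n\ge1$*
$$
w^{n-1/2}\ge\mu\zeta^{n-1},\qquad \zeta^n\ge\tfrac12\tau\epsilon(1+\tau\mu)^{n-1}. \tag{7.3}
$$

*Proof.* **Step 1: The volumes.** Write $\zeta^nW_\beta=\omega(a_1)\,(0,y(a_2),z(a_2))$, where $\omega,y,z$ are piecewise linear with nodal values
$$
\omega_i=(-1)^i,\qquad y_j=\zeta^n\sin j\beta,\qquad z_j=\zeta^n\cos j\beta .
$$
Then
$$
\partial_1X_h^n=(1,\omega'y,\omega'z),\qquad \partial_2X_h^n=(0,1+\omega y',\omega z'),\qquad \partial_3X_h^n=e_3,
$$
and so
$$
\det\nabla X_h^n=1+\omega y'. \tag{7.4}
$$
The function $\omega$ has mean zero on every mesh interval. All cell volumes thus equal $h^3$, whatever the size of $\zeta^n$. Hence $q^n=0$, equation (4.2) holds, and the cell pressures keep their initial values.

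**Step 2: The pressure force.** The pressure jumps only across the planes $a_3=kh$. By (7.1), the jump there is exactly $-gh\,m(kh)$, and $m_h=m(kh)$. Let $\varphi_i$ denote the one-dimensional hat functions. By (2.3), the resulting acceleration of the node $(i,j,k)$ is
$$
\frac g{h^2}\iint\varphi_i(a_1)\varphi_j(a_2)\,\partial_1X_h^n\times\partial_2X_h^n\,da_1\,da_2,
$$
where
$$
\partial_1X_h^n\times\partial_2X_h^n=\big(\omega\omega'(yz'-zy')-\omega'z,\ -\omega z',\ 1+\omega y'\big).
$$
The first component integrates to zero, since $\omega$ and $\varphi_i$ are even about $ih$ and $\omega'$ is odd. For the other two, we use
$$
\int\varphi_i\omega=\frac{(-1)^ih}3,\qquad \int\varphi_jy'=z_j\sin\beta,\qquad \int\varphi_jz'=-y_j\sin\beta .
$$
The acceleration is therefore $ge_3+\mathsf a\zeta^nW_\beta$.

**Step 3: The hourglass force.** Let $(\bar a_1,\bar a_2,\bar a_3)$ be the center of a cell $K$. On $K$,
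$$
\mathcal H(\omega y)=\omega'y'\,(a_2-\bar a_2,\ a_1-\bar a_1,\ 0).
$$
Thus, for multilinear $\varphi$,
$$
\int_K\mathcal H(\omega y)\cdot\mathcal H\varphi=\frac{h^2}6\int_K\omega'y'\,\partial_1\partial_2\varphi .
$$
We take $\varphi=\varphi_i\varphi_j\varphi_k$ and use
$$
\int\omega'\varphi_i'=\frac{4(-1)^i}h,\qquad \int y'\varphi_j'=\frac{4\sin^2(\beta/2)}h\,y_j,\qquad \int\bar m\varphi_k=h\,m(kh).
$$
The same formulas hold for $z$. A velocity $wW_\beta$ therefore produces the viscous acceleration $-\mathsf bwW_\beta$, while constant velocities produce none. The leapfrog steps integrate the constant acceleration $ge_3$ exactly, so (4.1) reduces to (7.2).

**Step 4: Growth.** We have $w^{1/2}\ge\epsilon/2\ge\mu\zeta^0$. If $w^{n-1/2}\ge\mu\zeta^{n-1}\geq0$, then $w^{n-1/2}\ge\mu\zeta^n/(1+\tau\mu)$, and so
$$
w^{n+1/2}\ge\Big(\frac{(1-\tau\mathsf b)\mu}{1+\tau\mu}+\tau\mathsf a\Big)\zeta^n=\Big(\mu-\frac{\tau\mathsf a}{1+\tau\mu}+\tau\mathsf a\Big)\zeta^n\ge\mu\zeta^n .
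$$
By induction, $\zeta^{n+1}\ge(1+\tau\mu)\zeta^n$, which proves (7.3). ∎

### 7.2. A smooth flow for which the scheme diverges

**Theorem 7.2.** *In the setting of this section there is an initial velocity $u_0\in C^\infty(\mathbb T)$, as small as we please in any prescribed $C^k$ norm, with the following property. Let $X$ be the resulting smooth solution of (1.1). For $h=2^{-l}$ and all large $l$, there is a step $n=n_l$, with $t_{n_l}\to0$, such that one of the following holds:*

1. *The scheme breaks down at or before step $n$.*
2. *The determinant $\det\nabla X_h^n$ takes negative values, and*
$$
\|X_h^n-X(t_n)\|_{L^1}\ge\exp(h^{-1/4}),\qquad \|u_h^{n-1/2}-u(t_{n-1/2})\|_{L^1}\ge\exp(h^{-1/4}).
$$

*Proof.* **Step 1: The data.** Let
$$
h_l=2^{-l},\qquad \beta_l=h_l^{1/3},\qquad \epsilon_l=\exp(-h_l^{-1/4}).
$$
Choose cubes $\mathcal O_l$ of half-width $r_l=cl^{-2}$ whose concentric doubles are disjoint and contained in $\mathcal O$. Let $\chi_l$ be a rescaled copy of a fixed smooth cutoff, equal to one on $\mathcal O_l$ and supported in its double. Define
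$$
u_0(a)=\sum_{l\ge l_0}\epsilon_l\,\chi_l(a)\cos\frac{\pi a_1}{h_l}\,\Big(0,\ \sin\frac{\beta_la_2}{h_l},\ \cos\frac{\beta_la_2}{h_l}\Big).
$$
The $l$th term has $C^k$ norm at most $C_k\epsilon_lh_l^{-k}$. Hence $u_0$ is smooth, and it is small when $l_0$ is large. The exact solution is smooth on an interval $[0,T]$ that does not depend on $l$.

**Step 2: Domain of dependence.** Fix $h=h_l$. On $\mathcal O_l$, the discrete initial data are exactly those of Proposition 7.1 with $\beta=\beta_l$ and $\epsilon=\epsilon_l$.

The update of a node uses only its adjacent cells. The update of a cell uses only its vertices and its previous state. Thus two discrete solutions that agree on a block of cells still agree one step later, once the outer layer of cells is removed.

Let $n=\lfloor r_l/(4h)\rfloor$, so that $t_n\le\lambda r_l/4\to0$. Unless the scheme has broken down, it agrees up to step $n$ with the solution of Proposition 7.1 on the concentric cube of half-width $r_l/2$.

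**Step 3: The error.** For $\beta=h^{1/3}$, the coefficient $\mathsf a$ is comparable to $h^{-2/3}$, and $\mathsf b\le Ch^{-1/3}$. Hence $\mu$ is comparable to $h^{-1/3}$, and both $\tau\mathsf b$ and $\tau\mu$ tend to zero. By (7.3),
$$
\min\{\zeta^n,w^{n-1/2}\}\ge c\,h\exp\big(c\,l^{-2}h^{-1/3}-h^{-1/4}\big).
$$
The nodal values of $W_\beta$ have length one, so its $L^1$ norm on the smaller cube is at least $cr_l^3$. The exact solution is bounded, and $l^{-2}h_l^{-1/12}\to\infty$. Both error bounds follow for large $l$. Finally, the maximum of $|y'|$ on the smaller cube tends to infinity, so (7.4) takes negative values there. ∎

**Remark 7.3.** The instability is not caused by the time stepping. Steps 1–3 in the proof of Proposition 7.1 give exact local solutions of the semi-discrete scheme with $\ddot\zeta=\mathsf a\zeta-\mathsf b\dot\zeta$. For $\nu=0$ and $\beta=\pi/2$, the growth rate is $\sqrt{g/(3h)}$. Hourglass viscosity cannot remove the growth, because its damping is quadratic in $\beta$ whereas the driving force is linear in $\beta$.

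**Remark 7.4.** The stiffness in Theorem 6.1 cannot be sent to zero like a power of $h$. Let $\theta=0$ and $\kappa\le h^\rho$ with $0<\rho\le2/3$, and take $m$ constant in (7.1). By Step 3 in the proof of Proposition 7.1, the stiffness lowers $\mathsf a$ by $8\kappa\sin^2(\beta/2)/(3mh^2)$. For $\beta=\frac14gm\,h^{1-\rho}$, the coefficient $\mathsf a$ is still comparable to $h^{-\rho}$, and $\mathsf b\le Ch^{-\rho/2}$. Thus $\mu$ is comparable to $h^{-\rho/2}$, and the proof of Theorem 7.2 applies with $h^{-\rho/4}$ in place of $h^{-1/4}$.
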